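\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\vph}{\varphi}
\newcommand{\tnu}{\tilde\nu}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{center}
{\Large\bf The range of the extremal problem\\ for generalized Lelong numbers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
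Rashkovskii conjectured that the best pointwise bound for plurisubharmonic functions with a given generalized Lelong number is always a flat weight. We show that in dimension at least three every isolated analytic singularity occurs as such a bound. In dimension two we compute the bound and prove the conjecture for asymptotically analytic weights, and we disprove it for general maximal weights.
\end{abstract}

\section{Introduction}

Let $\cI$ be an $\m$-primary ideal in the ring $\cO_0$ of holomorphic germs at $0\in\C^n$. A lower bound on the mixed multiplicity $e_{n-1}(\cJ,\cI)$ forces the elements of an ideal $\cJ$ to be small. Hence there is a smallest integrally closed ideal containing all $\cJ$ that satisfy the bound. {\sl Which ideals arise in this way?}

The plurisubharmonic form of the problem is due to Rashkovskii \cite{R}. To a weight $\vph$ with residual Monge--Amp\`ere mass $\tau_\vph$ he assigned a Green-like function $d_\vph$, which gives the best estimate
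$$\nu(u,\vph)\ge\tau_\vph\quad\Longrightarrow\quad u\le d_\vph+O(1).$$
Here $\nu(u,\vph)$ is Demailly's generalized Lelong number. A maximal weight is {\it flat} when $d_\vph=\vph+O(1)$.

It is proved in \cite{R} that $d_\vph=\max_k a_k^{-1}\log|z_k|+O(1)$, with explicit $a_k$, if $\vph$ is almost homogeneous, and that $d_\vph$ is asymptotically analytic if $\vph$ is. In the first case $d_\vph$ is flat. This suggested that the functions $d_\vph$ form a small class, and led to the conjecture that they are always flat \cite[Introduction and Question 2]{R}. As far as we know, the conjecture has remained open even for weights with analytic singularities. We settle it in every dimension $n\ge2$.

\medskip
For $n\ge3$ there is no restriction on the analytic singularities that occur. Let $\fa$ be {\sl any} $\m$-primary ideal, let $f_1,\dots,f_n$ be generic elements of $\fa$, and let $p$ be large. Then
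\begin{equation}\label{eq:main}
\vph=\frac1n\log\max\{|f_1\cdots f_n|,|f_1|^p,\dots,|f_n|^p\}
\end{equation}
satisfies $d_\vph=\log|\fa|+O(1)$ (Theorem~\ref{th:univ}). Moreover, an analytic weight can have a non-analytic extremal function (Proposition~\ref{pr:nonan}).

For $n=2$ and $\vph$ asymptotically analytic, we give a formula for $d_\vph$ without any homogeneity assumption (Theorem~\ref{th:plane}). It shows that $d_\vph$ is flat, and that it is analytic whenever $\vph$ is. Thus the analyticity problem in \cite[Question 4]{R} has a positive answer for $n=2$ and a negative one for $n\ge3$.

The hypothesis in dimension two cannot be dropped. We construct a continuous maximal weight in $\C^2$, with finite \L ojasiewicz exponent, whose extremal function is a non-flat weight (Theorem~\ref{th:counter}). The construction also gives a maximal weight with $d_\vph\equiv0$ and a non-flat weight with additive relative type. This answers \cite[Questions 1 and 7]{R}.

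\medskip
The weight (\ref{eq:main}) is a pullback of the $n$-dimensional version of \cite[Example 2]{R}. Our tools are the valuative theory of Boucksom, Favre and Jonsson \cite{BFJ,FJ1,FJ2} and Izumi's theorem. The counterexample in $\C^2$ uses the idea behind the counterexample of Li and Xia \cite{LX} to the zero mass conjecture: repeated squaring, perturbed by very small terms of low order. What we add is a curve preserved by all the perturbations, and a compactness argument that controls $\nu(u,\vph)$ for all $u$ simultaneously.

Section~\ref{sec:pre} collects the results we quote. Section~\ref{sec:high} treats $n\ge3$, and Sections~\ref{sec:plane} and~\ref{sec:gen} treat $n=2$. The last section lists what remains open.

\section{Preliminaries}\label{sec:pre}

Let $PSH_0$ be the set of plurisubharmonic germs $u\not\equiv-\infty$ at $0\in\C^n$. We write $u\preceq v$ if $u\le v+O(1)$ near $0$, and $u\simeq v$ if also $v\preceq u$. We fix a bounded hyperconvex domain $\Omega\ni0$ and normalize $dd^c$ by $dd^c\log|\zeta|=\delta_0$ in $\C$. Statements in \cite{R} are numbered as in its arXiv version.

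\subsection{Lelong--Demailly numbers and extremal functions}

For $u,\vph\in PSH_0$ with $\vph$ locally bounded off $0$, put
$$\nu(u,\vph)=dd^cu\wedge(dd^c\vph)^{n-1}(\{0\}),\qquad \tau_\vph=\nu(\vph,\vph).$$
A {\it weight} is such a germ $\vph$ with $e^\vph$ continuous and $\tau_\vph>0$. We then set $\tnu(u,\vph)=\nu(u,\vph)/\tau_\vph$.

A weight $\vph$ is {\it maximal} if $(dd^c\vph)^n=0$ off $0$. It is {\it analytic} if $\vph\simeq c\log|\fa|$ for some $c>0$ and an $\m$-primary ideal $\fa$; it is then equivalent to a maximal weight. It is {\it asymptotically analytic} if for each $\epsilon>0$ some analytic weight $\vph_\epsilon$ satisfies $(1+\epsilon)\vph_\epsilon\preceq\vph\preceq(1-\epsilon)\vph_\epsilon$.

A maximal weight $\psi$ has a Green function $G_\psi$. This is the largest negative plurisubharmonic function in $\Omega$ that is $\preceq\psi$. It is a maximal weight equivalent to $\psi$, with zero boundary values. The {\it type} $\sigma(u,\psi)$ is the largest $c$ with $u\preceq c\psi$. One always has $\sigma(u,\psi)\le\tnu(u,\psi)$, and $\psi$ is {\it flat} if equality holds for all $u$.

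The extremal function $d_\vph$ is the regularized supremum of the negative plurisubharmonic functions in $\Omega$ that are $\preceq\max_ju_j$ for finitely many germs $u_j$ with $\tnu(u_j,\vph)\ge1$. We need four facts.

\begin{enumerate}
\item[(A)] \cite{D2} The number $\nu(u,\vph)$ does not decrease when $u$ or $\vph$ is made more singular. In particular, if $n=2$ and $\vph_1,\vph_2\preceq u$ are weights, then $\tau_u\le\nu(\vph_1,\vph_2)$.

\item[(B)] \cite[Proposition 2]{R} The function $d_\vph$ is locally bounded and maximal off $0$, it has zero boundary values, and $u\preceq d_\vph$ whenever $\tnu(u,\vph)\ge1$. If all such $u$ satisfy $u\preceq\psi$ for a maximal weight $\psi$, then $d_\vph\le G_\psi$ by definition.

\item[(C)] \cite[Lemma 1]{R} If $\psi$ is a maximal weight and $\nu(\max\{u,\psi\},\psi)\ge\tau_\psi$, then $u\preceq\psi$.

\item[(D)] \cite[Theorem 3.6]{ACCH} Let $G_1\le G_2\le0$ be plurisubharmonic in $\Omega$, locally bounded and maximal off $0$, with zero boundary values. If $\tau_{G_1}\le\tau_{G_2}$, then $G_1=G_2$. The case $G_2\equiv0$ is allowed.
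\end{enumerate}

Kiselman's directional number $\nu_u(a)$ at $0$ is concave and homogeneous in $a\in\R_+^n$, and near $0$ it satisfies \cite[Section 2.2]{R}
\begin{equation}\label{eq:ind}
u(z)\le-\nu_u(-\log|z_1|,\dots,-\log|z_n|)+O(1).
\end{equation}

\subsection{Valuations}

A quasimonomial valuation $v$ centered at $0$ extends to $PSH_0$ as a generic Kiselman number on a modification \cite{BFJ}. The extension is additive, homogeneous and monotone, and it takes maxima to minima. Let $A(v)$ be the log discrepancy of $v$, and let $\cJ(u)=\{f\in\cO_0:fe^{-u}\in L^2_{loc}\}$. Then \cite{D1,BFJ}
\begin{equation}\label{eq:mult}
u\preceq\log|\cJ(u)|,\qquad v(u)\le v(\cJ(u))+A(v).
\end{equation}

If $\psi\simeq c\log|\fa|$ is an analytic weight, then $\nu(\cdot,\psi)$ is a combination of the Rees valuations of $\fa$ with positive coefficients. Also, $\sigma(u,\psi)=\min v(u)/v(\psi)$, where $v$ runs over the exceptional divisors of a log resolution of $\fa$; see \cite{BFJ}.

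\subsection{The valuative tree}\label{ss:tree}

Here $n=2$, and we follow \cite{FJ1,FJ2}. The valuations $\mu$ with values in $[0,\infty]$ and $\mu(\m)=1$ form a compact tree $\cV$ with root $\ord_0$. The infimum in $\cV$ is denoted by $\wedge$. The skewness $\alpha$ maps each segment $[\ord_0,\mu]$ bijectively onto $[1,\alpha(\mu)]$.

An irreducible curve $C=\{f=0\}$ of multiplicity $m_C$ defines an end $\mu_C$ of $\cV$, and
$$\mu(f)=m_C\,\alpha(\mu\wedge\mu_C),\qquad \alpha(\mu_C\wedge\mu_{C'})=\frac{C\cdot C'}{m_Cm_{C'}}.$$
The quasimonomial valuations are the points $\mu_{C,t}<\mu_C$ of skewness $t<\infty$.

Each $u\in PSH_0$ determines a finite positive measure $\rho_u$ on $\cV$ such that
$$g_u(\mu):=\int_\cV\alpha(\mu\wedge\mu')\,d\rho_u(\mu')$$
equals $\mu(u)$ for quasimonomial $\mu$. Thus $g_u$ is nondecreasing and $g_u/\alpha$ is nonincreasing.

For an analytic weight $\vph$, the function $g_\vph$ is continuous. It is a finite sum $\sum r_k\,\alpha(\cdot\wedge\mu_k)$ with divisorial $\mu_k$, and
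\begin{equation}\label{eq:pair}
\nu(u,\vph)=\int_\cV g_\vph\,d\rho_u=\sum r_k\,g_u(\mu_k).
\end{equation}
The numbers $r_k/r_l$ and $\alpha(\mu_k\wedge\mu_l)$ are rational. By (A) and uniform approximation, the continuity of $g_\vph$ and the first equality in (\ref{eq:pair}) extend to asymptotically analytic weights.

Let $\mu=\mu_{C,t}$, and let $x$ be a coordinate transverse to $C$. We write $G_\mu$ for the Green function of the weight $\max\{t\log|x|,m_C^{-1}\log|f|\}$. It satisfies \cite{FJ2}
\begin{equation}\label{eq:flat}
\rho_{G_\mu}=\delta_\mu,\qquad\tau_{G_\mu}=\alpha(\mu),\qquad \nu(u,G_\mu)=g_u(\mu)=\alpha(\mu)\,\sigma(u,G_\mu),
\end{equation}
so it is flat. For $\mu\le\mu'$ we have $\frac{\alpha(\mu')}{\alpha(\mu)}G_\mu\le G_{\mu'}\le G_\mu$. Taking limits along segments therefore defines a flat weight $G_\mu$ satisfying (\ref{eq:flat}) for every $\mu$ of finite skewness.

\section{The case of dimension at least three}\label{sec:high}

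Let $n\ge3$ and let $\fa$ be $\m$-primary. Take a log resolution $\pi:X\to\C^n$ of $\fa$ that is an isomorphism off $0$. Write $\fa\cO_X=\cO_X(-E)$ with $E=\sum b_jE_j$, and put $v_j=b_j^{-1}\ord_{E_j}$.

Let $f_1,\dots,f_n$ be generic linear combinations of generators of $\fa$. By Bertini's theorem, the divisor of $f_i\circ\pi$ is $E+H_i$ with $H_i$ smooth, and $\sum E_j+\sum H_i$ has simple normal crossings. In particular, $E\cap H_1\cap\dots\cap H_n=\emptyset$. Hence $F=(f_1,\dots,f_n)$ is a finite germ, of degree $D$ say. We put
$$\ell_i=\log|f_i|,\qquad \psi=\max_i\ell_i\simeq\log|\fa|,\qquad \sigma(u)=\sigma(u,\psi)=\min_jv_j(u).$$
The hypersurface $\{f_i=0\}$ is smooth off $0$. Since $n\ge3$, it is normal. So the $f_i$ are pairwise coprime prime elements of the completion $\hat\cO_0$. This is the property that fails for $n=2$.

The map $F$ lifts to a map from a neighbourhood of $E$ to the blowup of $0\in\C^n_w$. Let $\cZ_i$ be the set of components of $H_i\cap E$ that dominate the hyperplane $\{w_i=0\}$ of the exceptional divisor $\PP^{n-1}$. A generic point of this hyperplane has finitely many preimages, each lying on some $Z\in\cZ_i$, $Z\subset E_j$. Near each of them, in suitable coordinates, the lift has the form
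\begin{equation}\label{eq:loc}
(x,y,\xi)\mapsto(x^{b_j},y,\xi)=(w_l,\,w_i/w_l,\,\xi),
\end{equation}
where $l\ne i$ and $\xi$ stands for the other ratios $w_k/w_l$.

For $t\ge1$, let $v_{Z,t}$ be the monomial valuation with $v_{Z,t}(x)=1/b_j$ and $v_{Z,t}(y)=t-1$. Then $v_{Z,1}=v_j$, the function $t\mapsto v_{Z,t}(u)$ is concave, and
$$v_{Z,t}(f_i)=t,\qquad v_{Z,t}(f_l)=1\quad(l\ne i),\qquad A(v_{Z,t})=A(v_j)+t-1 .$$

\begin{lemma}\label{le:approx}
For every $\epsilon>0$ there is an integer $M\ge2$ such that
$$\sum_{i=1}^n\max_{Z\in\cZ_i}v_{Z,M}(u)\le(1+\epsilon)(M-1)\,\sigma(u)\qquad\text{for all }u\in PSH_0 .$$
\end{lemma}

\begin{proof}
Fix an integer $m\ge3n/\epsilon$. Choose $Z_i\in\cZ_i$ and integers $k_i\ge0$ with $\sum k_i=m+1$. The ideals
$$\fb_t=\{f\in\hat\cO_0:\ v_{Z_i,t}(f)\ge k_i(t-1),\ 1\le i\le n\}$$
decrease as $t$ grows.

Suppose that $f$ lies in all of them. Then $f\circ\pi$ is divisible by $y^{k_i}$ in the coordinates (\ref{eq:loc}) at $Z_i$. By Izumi's theorem \cite{I}, the order along $Z_i$ of a function on the irreducible germ $\{f_i=0\}$ is at most a constant times its order at $0$. So $f_i$ divides $f$ if $k_i\ge1$. Since $f_i\circ\pi=x^{b_j}y$, repeating the argument shows that $f_i^{k_i}$ divides $f$. Thus
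$$\bigcap_t\fb_t\subset(f_1^{k_1}\cdots f_n^{k_n})\subset\fa^{m+1}\hat\cO_0 .$$

Chevalley's lemma \cite{C} says that, for any $r$, we have $\fb_M\subset\bigcap_t\fb_t+\m^r$ once $M$ is large. Hence $\fb_M\subset\fa^{m+1}\hat\cO_0$ for large $M$. Fix $M$ so that this holds for all of the finitely many choices of $Z_i$ and $k_i$, and so that $A(v_{Z,M})\le2(M-1)$ for all $Z$.

Now let $\sigma(u)\le m$. By (\ref{eq:mult}), $\cJ(u)\not\subset\fa^{m+1}$. Therefore
$$\sum_i\left\lfloor\frac{v_{Z_i,M}(\cJ(u))}{M-1}\right\rfloor\le m$$
for every choice of the $Z_i$. Using (\ref{eq:mult}) again, we get
$$\sum_iv_{Z_i,M}(u)\le(m+3n)(M-1)\le(1+\epsilon)(M-1)m .$$
The lemma follows by homogeneity.
\end{proof}

The lemma alone would determine the extremal function of (\ref{eq:main}) up to a factor $1+\epsilon$. To remove this factor, we subtract from $u$ a combination of the $\ell_i$ chosen so that, for each $i$, one of the relevant valuations vanishes on the remainder.

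\begin{theorem}\label{th:univ}
Let $n\ge3$, and let $\fa$ be any $\m$-primary ideal. For all large integers $p$, the maximal analytic weight $\vph$ defined by (\ref{eq:main}) satisfies $d_\vph=G_\psi\simeq\log|\fa|$.
\end{theorem}

\begin{proof}
Choose $\epsilon>0$ with $(1-1/D)(1+\epsilon)^2\le1$, and take $M$ from Lemma~\ref{le:approx}. Let $p=N+n-1$, where $N$ is any integer with
\begin{equation}\label{eq:N}
N>n(1+\epsilon)^2M/\epsilon .
\end{equation}

{\it Step 1: a formula for $\tnu(u,\vph)$.}
Let $e^i\in\R^n$ have $i$-th entry $N$ and all other entries $1$. Given $u\in PSH_0$, consider the plurisubharmonic germs
$$U(w)=\sum_{F(z)=w}u(z),\qquad V(w)=\max_{F(z)=w}u(z).$$
By (\ref{eq:loc}),
\begin{equation}\label{eq:UV}
\nu_U(e^i)=\sum_{Z\in\cZ_i}a_Z\,v_{Z,N}(u),\qquad \nu_V(e^i)=\min_{Z\in\cZ_i}v_{Z,N}(u).
\end{equation}
Here $a_Z$ is $b_j$ times the degree of $Z$ over $\{w_i=0\}$, so $a_Z\ge1$ and $\sum_{Z\in\cZ_i}a_Z=D$.

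We have $\vph=\Phi\circ F$, where $\Phi=\frac1n\log\max\{|w_1\cdots w_n|,|w_1|^p,\dots,|w_n|^p\}$ is a maximal weight. Hence $\vph$ is maximal and $\nu(u,\vph)=\nu(U,\Phi)$. The compact facets of the Newton polyhedron of $\Phi$ have the normals $e^1,\dots,e^n$. By symmetry, $\nu(U,\Phi)$ is a constant multiple of $\sum_i\nu_U(e^i)$. Since $v_{Z,N}(\vph)=p/n$, it follows that
\begin{equation}\label{eq:tnu}
\tnu(u,\vph)=\frac1{pD}\sum_{i=1}^n\sum_{Z\in\cZ_i}a_Z\,v_{Z,N}(u).
\end{equation}

In particular, $\tnu(\ell_i,\vph)=1$ for all $i$, so $G_\psi\le d_\vph$ by the definition of $d_\vph$. By (B), it remains to prove that
\begin{equation}\label{eq:goal}
\tnu(u,\vph)\le\sigma(u)\qquad\text{for all }u\in PSH_0 .
\end{equation}

{\it Step 2: subtraction.}
The $e^i$ form a basis of $\R^n$. Define $s\in\R^n$ by $\langle s,e^i\rangle=\nu_V(e^i)$, and put $u'=u-\sum s_i\ell_i$. This function is plurisubharmonic where $f_1\cdots f_n\ne0$. We evaluate valuations and $\tnu$ on it by linearity. By (\ref{eq:UV}),
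\begin{equation}\label{eq:zero}
\min_{Z\in\cZ_i}v_{Z,N}(u')=0,\qquad 1\le i\le n .
\end{equation}
Put $\sigma'=\min_jv_j(u')=\sigma(u)-\sum s_i$. Then (\ref{eq:goal}) is equivalent to $\tnu(u',\vph)\le\sigma'$.

Let $W$ be the open set $\{\sum\ell_i>p\psi\}$ in a small punctured neighbourhood of $0$. At a point of $W$, the vector $a=-(\ell_1,\dots,\ell_n)$ equals $\sum\lambda_ie^i$ with
$$\lambda_i=\frac{a_i-p^{-1}\sum_ka_k}{N-1}>0 .$$
By concavity, $\nu_V(a)\ge\langle s,a\rangle$. Since $u\le V\circ F$, inequality (\ref{eq:ind}) shows that $u'$ is bounded above on $W$.

Let $v$ be one of the divisorial valuations $v_j$ or $v_{Z,M}$. Then $v(f_1\cdots f_n)<p=v(p\psi)$. So near a generic point of the divisor defining $v$, the complement of that divisor is mapped into $W$. These valuations can therefore be computed on $W$. In particular, $\sigma'\ge0$.

{\it Step 3: extension.}
Take any $\beta>\sigma'$ and put $\eta=\epsilon\beta/n$. Define
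$$u''=\max\Big\{u'+\eta\sum\ell_i,\ \eta N\psi\Big\}\ \text{ on }W,\qquad u''=\eta N\psi\ \text{ off }W.$$
The open set $W'=\{\sum\ell_i<(p-1)\psi\}$ contains the complement of $W$. On $W\cap W'$, the first entry of the maximum is at most $\eta(p-1)\psi+O(1)$. Since $p-1>N$, we have $u''=\eta N\psi$ on all of $W'$ near $0$. Thus $u''$ is plurisubharmonic in a punctured neighbourhood of $0$, and it extends to an element of $PSH_0$.

For $v=v_j$ and $v=v_{Z,M}$, Step 2 gives
\begin{equation}\label{eq:vu}
v(u'')=\min\{v(u')+\eta\,v(f_1\cdots f_n),\ \eta N\}.
\end{equation}
So $\sigma(u'')\le\sigma'+n\eta\le(1+\epsilon)\beta$. By Lemma~\ref{le:approx} and (\ref{eq:N}),
$$\sum_i\max_{Z\in\cZ_i}v_{Z,M}(u'')\le(1+\epsilon)^2(M-1)\beta<\eta N .$$
Consequently the minimum in (\ref{eq:vu}) for $v=v_{Z,M}$ is its first entry, and $v_{Z,M}(u')\le v_{Z,M}(u'')$.

{\it Step 4: conclusion.}
The function $t\mapsto v_{Z,t}(u')$ is concave and is nonnegative at $t=1$. Hence $v_{Z,N}(u')\le\frac{N-1}{M-1}\,v_{Z,M}(u')$. By (\ref{eq:zero}), each inner sum in (\ref{eq:tnu}) for $u'$ has a vanishing term. Therefore
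$$\tnu(u',\vph)\le\frac{D-1}{pD}\sum_i\max_{Z\in\cZ_i}v_{Z,N}(u')\le\Big(1-\frac1D\Big)\frac{N-1}{p}(1+\epsilon)^2\beta\le\beta .$$
Letting $\beta$ decrease to $\sigma'$ proves (\ref{eq:goal}).
\end{proof}

\begin{corollary}
If $n\ge3$, every analytic weight is equivalent to $d_\vph$ for some analytic weight $\vph$. In particular, $d_\vph$ need not be flat.
\end{corollary}

\begin{proof}
The first assertion follows from the theorem, since $d_{c\vph}=c\,d_\vph$. For $\fa=(z_1^3,z_2^3,z_1z_2,z_3,\dots,z_n)$ we have $\tnu(\log|z_1|,\psi)=1/2$ and $\sigma(\log|z_1|,\psi)=1/3$.
\end{proof}

The theorem also has an algebraic form. For $\cI=(f_1\cdots f_n,f_1^p,\dots,f_n^p)$ we have $\tnu(\log|\cJ|,\vph)=n\,e_{n-1}(\cJ,\cI)/e(\cI)$. Applying (\ref{eq:goal}), and testing on the ideals $(f_i^q)$, we obtain the following.

\begin{corollary}
Let $n\ge3$. For every $\m$-primary ideal $\fa$ there is an $\m$-primary ideal $\cI$ with the following property. For each integer $q\ge1$, the integral closure of $\fa^q$ is the smallest integrally closed ideal that contains all $\cJ$ with $e_{n-1}(\cJ,\cI)\ge q\,e(\cI)/n$.
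\end{corollary}

Analytic weights produce other singularities as well. We use the classical device, going back to Zariski, of a non-torsion divisor on a plane cubic.

\begin{proposition}\label{pr:nonan}
For every $n\ge3$ there is an analytic weight $\vph$ such that $d_\vph$ is not analytic.
\end{proposition}

\begin{proof}
Let $Y\subset\PP^2\subset\PP^{n-1}$ be a smooth cubic. Choose $q\in Y$ such that $\cO_Y(1)\otimes\cO_Y(-3q)$ is not torsion. Take local coordinates $(\xi,\eta_1,\dots,\eta_{n-2})$ at $q$ with $Y=\{\eta=0\}$ and $\PP^2=\{\eta_k=0,\ k\ge2\}$. Let $\kappa$ be the monomial valuation with weights $(1,10,\dots,10)$. A form $P$ that does not vanish on $Y$ satisfies
\begin{equation}\label{eq:kappa}
\kappa(P)\le\ord_q(P|_Y)\le3\deg P .
\end{equation}

Let $\vph=\log|\fb|$, where $\fb$ is generated by $\m^{e+1}$ and the forms of degree $e$ with $\kappa\ge10$, and $e$ is large. Let $r$ be a local equation of the exceptional divisor of the blowup of $0$. On this blowup, $\fb$ becomes $r^e(r,\xi^{10},\eta)$ at $q$ and $(r^e)$ elsewhere.

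So the Rees valuations of $\fb$ are among $\ord_0$ and the valuation $v$ given on forms by $v(P)=\deg P+\kappa(P)/10$. The valuation $v$ does occur, because $v(\fb)>v(\m^e)$. Both valuations take the minimum over homogeneous components. Hence $\nu(\cdot,\vph)$ is proportional to a combination $\Lambda$ of them such that
$$\Lambda(P)=\deg P+a\,\kappa(P)$$
on forms, with $a>0$, and $\Lambda(P)\ge\Lambda(f)$ for each homogeneous component $P$ of $f$.

Let $d$ be the multiple of $d_\vph$ that corresponds to the condition $\Lambda(u)\ge1$. Suppose that $d\simeq c\log|\fc|$. For $s\ge0$ put
$$\kappa_s(f)=\min_P\{\deg P+s\ord_q(P|_Y)\},$$
where $P$ runs over the homogeneous components of $f$ that do not vanish on $Y$. This is a Kiselman number on the resolution of the cone over $Y$, so it is monotone with respect to $\preceq$.

Let $\fc_m$ be generated by the forms with $\Lambda(P)\ge m-C$. By (\ref{eq:mult}), for a suitable constant $C$ we have $\cJ(mu)\subset\fc_m$ whenever $\Lambda(u)\ge1$. Then (\ref{eq:mult}) and (B) give $md\preceq\log|\fc_m|$. By (\ref{eq:kappa}), $\kappa_a(\fc_m)\ge m-C$. Letting $m\to\infty$, we get
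\begin{equation}\label{eq:k1}
c\,\kappa_a(\fc)\ge1 .
\end{equation}

Next consider the weighted blowup of $\PP^2$ defined by $\kappa$. Let $H$ be the class of a line and $R$ the exceptional curve, so that $R^2=-1/10$. For rational $0<\lambda<3$, the class $H-\lambda R$ has positive square and positive degree on $R$. Its degree on the strict transform of an irreducible curve $\{P=0\}$ is $\deg P-\lambda\kappa(P)/10$. This equals $3-\lambda$ for $Y$, and it is positive for all other curves by (\ref{eq:kappa}).

By the Nakai--Moishezon criterion, $H-\lambda R$ is ample. So some form $P$ that does not vanish on $Y$ has $\kappa(P)\ge\lambda\deg P$. Since $\log|P|\preceq\Lambda(P)\,d$, letting $\lambda\to3$ gives
\begin{equation}\label{eq:k2}
c\,\kappa_0(\fc)\le1/(1+3a).
\end{equation}

Choose $f\in\fc$ with $\kappa_0(f)=\kappa_0(\fc)=:m_0$, and let $P$ be its component of degree $m_0\ge1$. By (\ref{eq:k1}) and (\ref{eq:k2}),
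$$m_0+a\ord_q(P|_Y)\ge1/c\ge(1+3a)m_0 .$$
Thus the divisor of $P|_Y$ is $3m_0q$, contrary to the choice of $q$.
\end{proof}

\section{The case of asymptotically analytic weights in $\C^2$}\label{sec:plane}

Let $\vph$ be an asymptotically analytic weight in $\C^2$. The positive continuous function $g=g_\vph$ attains its maximum $L$ at some $\omega\in\cV$. Put
\begin{equation}\label{eq:c}
c=L\,\inf_{\mu\in\cV}\frac{\alpha(\mu\wedge\omega)}{g(\mu)} .
\end{equation}
Clearly $c\ge1$. Taking $\mu=\ord_0$ and $\mu=\omega$ shows that $c<\infty$ and $c\le\alpha(\omega)$. Let $\mu_*$ be the point of $[\ord_0,\omega]$ with skewness $c$.

\begin{theorem}\label{th:plane}
For every asymptotically analytic weight $\vph$ in $\C^2$,
$$d_\vph=\frac{\tau_\vph}{L}\,G_{\mu_*}.$$
In particular, $d_\vph$ is flat. If $\vph$ is analytic, then so is $d_\vph$.
\end{theorem}

\begin{proof}
Write $\tau=\tau_\vph$ and $G=\frac\tau LG_{\mu_*}$. By the definitions of $L$ and $c$,
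$$g(\mu)\le\frac Lc\min\{c,\alpha(\mu\wedge\omega)\}=\frac Lc\,\alpha(\mu\wedge\mu_*).$$
Integrating against $\rho_u$ and using (\ref{eq:pair}) and (\ref{eq:flat}), we obtain
$$\nu(u,\vph)\le\frac Lc\,g_u(\mu_*)=L\,\sigma(u,G_{\mu_*}).$$
Hence $d_\vph\le G$ by (B).

For quasimonomial $\mu$ we have $\nu(G_\mu,\vph)=g(\mu)$, so $\tau g(\mu)^{-1}G_\mu\preceq d_\vph$. By (A), any two quasimonomial valuations $\mu,\mu'$ then satisfy
$$\tau_{d_\vph}\le\tau^2\,\frac{\alpha(\mu\wedge\mu')}{g(\mu)g(\mu')} .$$
Let $\mu'$ increase to $\omega$ and $\mu$ increase to an arbitrary point of $\cV$. This gives $\tau_{d_\vph}\le\tau^2c/L^2=\tau_G$. By (D), $d_\vph=G$.

Now let $\vph$ be analytic, with $g=\sum r_k\alpha(\cdot\wedge\mu_k)$. We may take $\omega$ among the $\mu_k$. The quotient in (\ref{eq:c}) is unchanged when $\mu$ is replaced by $\max_k(\mu\wedge\mu_k)$, so we may assume $\mu\le\mu_k$ for some $k$. If $\mu\not\le\omega$, replacing $\mu$ by $\mu_k$ does not increase the quotient. If $\mu\le\omega$, neither does replacing $\mu$ by $\ord_0$.

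The infimum is therefore attained at $\ord_0$ or at some $\mu_k$, and $c$ is rational. So $\mu_*$ is quasimonomial with rational skewness, and $G_{\mu_*}$ is analytic.
\end{proof}

For an analytic weight, $d_\vph$ is thus found by a finite computation with its Rees valuations.

\section{The case of general weights in $\C^2$}\label{sec:gen}

We use coordinates $z=(x,y)$. Let $\cW$ be the set of plurisubharmonic functions on $\C^2$ that are finite and continuous off $0$, with the topology of locally uniform convergence off $0$. This space is completely metrizable, and convergence in it implies convergence in $L^1_{loc}(\C^2)$.

Let $B_j$ be the ball of radius $1/j$. Let $0\le\chi_j\le1$ be a test function in $B_j$ that equals $1$ near $0$. For $v$ plurisubharmonic in $B_j$ and $\Psi\in\cW$, put
$$I_j(v,\Psi)=\int\chi_j\,dd^c\Psi\wedge dd^cv=\int\Psi\,dd^c\chi_j\wedge dd^cv .$$
Since $dd^c\chi_j$ vanishes near $0$, this expression is jointly continuous in $v\in L^1_{loc}(B_j)$ and $\Psi\in\cW$. Moreover, $I_j(v,\Psi)\ge\nu(v,\Psi)$ and $I_j(v,\Psi)\to\nu(v,\Psi)$ as $j\to\infty$. So $\nu$ is jointly upper semicontinuous.

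Put $\beta_m=\max\{\log|x|,m^{-1}\log|y|\}$ and
$$\theta_m(v)=\nu(v,\beta_m)=m^{-1}\nu_v(1,m)=m^{-1}g_v(\mu_{\{y=0\},m}).$$
As $m\to\infty$, these numbers decrease to a limit $\theta(v)$. The functional $\theta$ is additive, and $\theta(\log|y|)=1$.

If $v\le0$ in the bidisc of radius $r$, then $v\le m\theta_m(v)\beta_m(z/r)$ there. Letting $m\to\infty$ gives $v\le\theta(v)\log|y/r|$. Hence every germ decomposes as
\begin{equation}\label{eq:siu}
v=v'+\theta(v)\log|y|,\qquad v'\in PSH_0,\quad\theta(v')=0 .
\end{equation}

Let $\epsilon_0,\epsilon_1,\dots$ be positive numbers, to be chosen later. Write $k=2^j$ and define
$$f_0=x+y,\qquad f_{j+1}=f_j^2+\epsilon_jxy,\qquad F_j(x,y)=x^kf_j(x,y/x).$$
Thus $F_0=y+x^2$ and $F_{j+1}=F_j^2+\epsilon_jx^{2k}y$. By induction,
$$f_j(x,0)=x^k,\qquad F_j(x,0)=x^{2k},\qquad f_j(0,y)=F_j(0,y)=y^k,$$
and $F_j=y^k+O(|z|^{k+1})$. For $t\in\{2,4\}$, put
$$\Phi_{t,j}=\max\{t\log|x|,\ k^{-1}\log|F_j|\},\qquad \phi_j=\max\{\log|x|,\ k^{-1}\log|f_j|\}.$$
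These are maximal weights in $\cW$, with masses $t$ and $1$ respectively. Also,
$$\Phi_{t,j}\simeq\max\{t\log|z|,k^{-1}\log|F_j|\}.$$

\begin{lemma}\label{le:stage}
There are numbers $\delta_j\to0$, independent of the $\epsilon_i$, such that
\begin{equation}\label{eq:stage}
\min\Big\{\frac{\nu(v,\Phi_{t,j})}{t},1\Big\}\le\frac12\,\nu(\max\{v,\Phi_{2,j}\},\Phi_{2,j})+\theta_m(v)+\delta_j
\end{equation}
for all $j\ge2$, $t\in\{2,4\}$, $m\le j$ and $v\in PSH_0$. Moreover, $\theta_2(\Phi_{4,j})=\frac12+\frac1k$.
\end{lemma}

\begin{proof}
For $j\ge2$ we have $f_j=\epsilon_{j-1}xy+O(|z|^4)$. So $\{f_j=0\}$ has two smooth branches, one tangent to each axis. Each branch meets its tangent axis with multiplicity $k-1$.

This curve is the strict transform of $\{F_j=0\}$ under the blowup of $0$. Hence $\{F_j=0\}$ has two branches $\Gamma$ and $C$, with
$$m_\Gamma=k-1,\qquad m_C=1,\qquad \Gamma\cdot C=k,\qquad C\cdot\{y=0\}=k .$$
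The two branches separate in $\cV$ at skewness $k/(k-1)<2$. For $s\ge k/(k-1)$,
$$\frac1k\,\mu_{\Gamma,s}(F_j)=\frac{k-1}k\,s+\frac1{k-1},\qquad\frac1k\,\mu_{C,s}(F_j)=1+\frac sk .$$
Since $\mu_{C,s}=\mu_{\{y=0\},s}$ for $s\le k$, this gives the value of $\theta_2(\Phi_{4,j})$.

Let $\gamma_t<\mu_\Gamma$ and $\gamma'_t<\mu_C$ be the points where $k^{-1}\mu(F_j)=t$. Then $\alpha(\gamma'_t)=k(t-1)$, and $\alpha(\gamma_t)\to t$ as $j\to\infty$. Furthermore,
$$g_{\Phi_{t,j}}(\mu)=\min\Big\{t,\frac{\mu(F_j)}k\Big\}=\Big(1-\frac1k\Big)\alpha(\mu\wedge\gamma_t)+\frac1k\,\alpha(\mu\wedge\gamma'_t).$$
Since $g_v/\alpha$ is nonincreasing and $\gamma'_t\ge\mu_{\{y=0\},m}$, formula (\ref{eq:pair}) gives
$$\nu(v,\Phi_{t,j})\le\frac{\alpha(\gamma_t)}{\alpha(\gamma_2)}\,g_v(\gamma_2)+(t-1)\,\theta_m(v).$$
It also gives
$$\Big(1-\frac1k\Big)\min\{g_v(\gamma_2),2\}\le\nu(\max\{v,\Phi_{2,j}\},\Phi_{2,j})\le2 .$$
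As $\alpha(\gamma_t)/\alpha(\gamma_2)\to t/2$, these two estimates imply (\ref{eq:stage}).
\end{proof}

\begin{lemma}\label{le:limit}
The $\epsilon_j$ can be chosen so that $\Phi_{2,j},\Phi_{4,j},\phi_j$ converge in $\cW$ to maximal weights $\Phi_2,\Phi_4,\phi$, of masses $2,4,1$, with the following properties for $t\in\{2,4\}$:
\begin{enumerate}
\item[(i)] $t\log|z|\preceq\Phi_t\preceq\Phi_2$ and $\nu(\log|y|,\Phi_t)=2$;
\item[(ii)] $\theta_2(\Phi_4)\le\frac12$;
\item[(iii)] if $\theta(v)=0$, then $v\preceq\tnu(v,\Phi_t)\,\Phi_2$;
\item[(iv)] $\nu(\log|x|,\phi)=\nu(\log|y|,\phi)=1$ and $\nu(\phi,\log|z|)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_j$ be the set of plurisubharmonic $v\le0$ in $B_j$ with $\int_{B_j}|v|\le j$. It is compact in $L^1_{loc}(B_j)$. For $j\ge2$, let $\mathcal U_j$ be the set of triples $(\Psi_2,\Psi_4,\Psi)\in\cW^3$ such that
$$\theta_2(\Psi_4)<\frac12+\frac2k,\qquad\nu(\Psi,\log|z|)<\frac3k,$$
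and such that, for all $v\in K_j$, $t\in\{2,4\}$ and integers $m\le j$,
\begin{equation}\label{eq:open}
\min\Big\{\frac{\nu(v,\Psi_t)}t,1\Big\}<\frac12\,I_j(\max\{v,\Psi_2\},\Psi_2)+I_j(v,\beta_m)+\delta_j+\frac1j .
\end{equation}
The left sides of these inequalities are upper semicontinuous and the right sides are continuous. Since $K_j$ is compact, $\mathcal U_j$ is open. By Lemma~\ref{le:stage} and the equality $\nu(\phi_j,\log|z|)=2/k$, it contains $T_j=(\Phi_{2,j},\Phi_{4,j},\phi_j)$.

With $\epsilon_0,\dots,\epsilon_{j-1}$ fixed, $T_{j+1}\to T_j$ as $\epsilon_j\to0$. We can therefore choose, inductively, the numbers $\epsilon_j$ and nested closed balls in $\cW^3$ that are centered at $T_j$, lie in $\mathcal U_j$, and have radii tending to zero. Then $T_j$ converges to a triple $(\Phi_2,\Phi_4,\phi)$ that lies in every $\mathcal U_j$. This gives (ii) and the last part of (iv).

The limits are maximal off $0$, and their masses are preserved because each $I_j$ is continuous. Near $0$,
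$$\Phi_t(x,0)=2\log|x|,\qquad\phi(x,0)=\log|x|,\qquad\phi(0,y)=\log|y| .$$
So the limits are weights, and their numbers with $\log|x|$ and $\log|y|$ are as stated.

The functions $\Phi_{t,j}$ are uniformly bounded on the unit sphere. By maximality, $t\log|z|\le\Phi_{t,j}+O(1)$ in the unit ball, uniformly in $j$. Also $\Phi_{t,j}\le\Phi_{2,j}$ there. This completes (i) and (iv).

For (iii) we may assume $v\le0$ and $\tnu(v,\Phi_t)=1$. The germ $v$ belongs to $K_j$ for all large $j$. In (\ref{eq:open}), let first $j\to\infty$ and then $m\to\infty$. We get
$$1\le\tfrac12\,\nu(\max\{v,\Phi_2\},\Phi_2),$$
and (C) gives $v\preceq\Phi_2$.
\end{proof}

\begin{theorem}\label{th:counter}
The maximal weight $\Phi_4$ has finite \L ojasiewicz exponent. Its extremal function is $d_{\Phi_4}=G_{\Phi_2}$, which is not flat. The maximal weight $\phi$ has $d_\phi\equiv0$.
\end{theorem}

\begin{proof}
By (i), the \L ojasiewicz exponent of $\Phi_4$ is at most $4$. Also $\tnu(\log|y|,\Phi_4)=\frac12$ and $\log|y|\preceq\frac12\Phi_2$. Together with (iii) and (\ref{eq:siu}), this gives
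$$v\preceq\tnu(v,\Phi_4)\,\Phi_2\qquad\text{for all }v\in PSH_0 .$$
Hence $d:=d_{\Phi_4}\le G_{\Phi_2}$.

By (B), both $\Phi_4$ and $2\log|y|$ are $\preceq d$. So $4\beta_2=\max\{4\log|x|,2\log|y|\}\preceq d$ as well. By (A) and (ii),
$$\tau_d\le\nu(\Phi_4,4\beta_2)\le2=\tau_{\Phi_2},$$
and (D) shows that $d=G_{\Phi_2}$.

We have $\tnu(\log|y|,\Phi_2)=1$. If $\Phi_2$ were flat, this would give $\log|y|\preceq\Phi_2$, and hence $2\beta_2\preceq\Phi_2$. Then (A), (i) and (ii) would give $2=\tau_{\Phi_2}\le\nu(\Phi_4,2\beta_2)\le1$, a contradiction.

Finally, (iv) and (B) show that $\log|z|\preceq d_\phi$ and $\phi\preceq d_\phi$. Thus $\tau_{d_\phi}\le\nu(\phi,\log|z|)=0$, and $d_\phi\equiv0$ by (D).
\end{proof}

Maximal weights with additive type are studied in \cite{R2}. They include the flat weights, and the inclusion is strict.

\begin{corollary}
The non-flat weight $\Phi_2$ satisfies
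$$\sigma(v_1+v_2,\Phi_2)=\sigma(v_1,\Phi_2)+\sigma(v_2,\Phi_2)\qquad\text{for all }v_1,v_2\in PSH_0 .$$
\end{corollary}

\begin{proof}
Write $\sigma=\sigma(\cdot,\Phi_2)$ and $v^N=\max\{v,N\Phi_2\}$. By (i), $\theta(v^N)=0$. On germs with $\theta=0$, property (iii) gives $\sigma=\tnu(\cdot,\Phi_2)$, which is additive.

Take $N>\sigma(v_1+v_2)$. Since $v_1^N+v_2^N\preceq(v_1+v_2)^N$, we have
$$\sigma(v_1+v_2)=\sigma\big((v_1+v_2)^N\big)\le\sigma(v_1^N)+\sigma(v_2^N)\le\sigma(v_1)+\sigma(v_2).$$
The reverse inequality follows from the definition of the type.
\end{proof}

\section{Open questions}

{\bf 1.} For $n\ge3$, Theorem~\ref{th:univ} approximates every asymptotically analytic weight by extremal functions, within factors $1\pm\epsilon$. {\sl Which non-analytic maximal weights are attained exactly?}

\medskip
{\bf 2.} The weight $\Phi_2$ satisfies $\sigma(v,\Phi_2)=\tnu(v,\Phi_2)$ for every $v$ with isolated singularity. {\sl Does every nonzero extremal function in $\C^2$ have this weaker form of flatness?}

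\end{document}
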